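# The exact price of the data filtration in the sequential t-test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ramdas gave two e-processes for the t-test. One is a scale-invariant martingale $G_n$, valid in a reduced filtration. The other, based on universal inference, is valid at all stopping times of the data. We show that the second is smaller than the first by a factor of order at least $\sqrt n$. We construct an e-process, valid at all stopping times of the data, that loses only a factor $(\log n)^{\kappa+o(1)}$, where $\kappa=\mu^4/(\mu^2+\sigma^2)^2$. This is optimal: the attainable losses are characterized exactly by an integral test. We also determine the minimax confidence width that Wang and Ramdas bounded from below.

## 1. Background and results

Let $X_1,X_2,\dots$ be i.i.d. $N(\mu,\sigma^2)$, with data filtration $\mathcal F_n=\sigma(X_1,\dots,X_n)$. The null hypothesis is $\mu=0$, with $\sigma>0$ unknown. An *e-process* is a nonnegative adapted process with $\mathbb E E_\tau\le1$ under every null law, for every bounded $(\mathcal F_n)$-stopping time $\tau$. By Fatou's lemma the inequality extends to finite stopping times. Put
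$$S_n=\sum_{i\le n}X_i,\qquad V_n=\sum_{i\le n}X_i^2,\qquad R_n=\frac{S_n}{\sqrt{nV_n}},\qquad \kappa=\Big(\frac{\mu^2}{\mu^2+\sigma^2}\Big)^2 .$$
For $n\ge2$ we have $|R_n|<1$ almost surely, and we discard the exceptional samples. The e-processes we construct are set to zero for $n<2$.

### Previous results

Wang and Ramdas [1] construct two processes.

* Their Theorem 3.2 gives an e-process by universal inference [2]. It is a product of predictive densities divided by the maximized null likelihood.
* Their Theorem 4.9, building on Lai [3], shows that for fixed $\gamma>0$,
$$G_n=\sqrt{\frac{\gamma}{n+\gamma}}\Big(1-\frac{n}{n+\gamma}R_n^2\Big)^{-n/2}$$
is a null martingale in the smaller, scale-invariant filtration.

They prove that both logarithms equal $\frac n2\log(1+\mu^2/\sigma^2)+o(n)$, and that this leading term is optimal.

Scale-invariant likelihood ratios need not be e-processes in the data filtration [4]. Grünwald and Koolen [5] extended their validity to the null $\mu\le0$, still in the reduced filtration. Adjusters restore validity in the data filtration [6], but the standard one behaves like $x/\log^2x$, which here means dividing by a factor of order $n^2$. In related exponential-family problems, Hao and Grünwald [7] showed that plug-in supermartingales recover part of the loss of universal inference.

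The closest result is due to Corenflos [8]. For testing $N(\theta,1)$ against $N(\theta',s^2)$, with unknown locations and known $s<1$, he proves that the minimax regret of e-processes up to time $T$ is $(1-s^2+o(1))\log\log T$. He suggests that the same order may hold for the t-test, and leaves this open.

### New results

Throughout, $(h_n)_{n\ge1}$ is nondecreasing with $h_n\ge1$, and
$$\Sigma(h)=\sum_{n\ge1}\frac{\sqrt{h_n}\,e^{-h_n}}{n}.$$

**Theorem 1 (construction).** *Suppose $\Sigma(h)<\infty$. The explicit e-process $E^*$ in (7) depends only on $(n,R_n)$. There is $c=c(h,\gamma)>0$ such that, for all $n\ge2$ and all samples,*
$$E_n^*\ \ge\ c\,G_n\exp(-R_n^4h_n).\tag{1}$$
*For every $(\mu,\sigma)$,*
$$\log(G_n/E_n^*)\le\kappa h_n+O(1),$$
*both almost surely and in expectation. Moreover, for some $c'>0$, the process $c'\mathbf 1\{S_n>0\}G_n\exp(-R_n^4h_n)$ is an e-process for the one-sided null $\mu\le0$.*

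**Theorem 2 (optimality).** *Suppose $\Sigma(h)=\infty$, and let $E$ be any e-process. For Lebesgue-almost every $(\mu,\sigma)$:*

*(a) $\limsup_n\{\log(G_n/E_n)-\kappa h_n\}=\infty$ almost surely;*

*(b) $\limsup_n\{\mathbb E\log(G_n/E_n)-\kappa h_n\}=\infty$.*

*Moreover, no positive multiple of $G_n\exp(-R_n^4h_n)$ is an e-process.*

Thus **$G_n\exp(-R_n^4h_n)$ is a constant multiple of an e-process if and only if $\Sigma(h)<\infty$**, and no other construction does better. For example, the loss
$$\kappa\,(\log\log n+\beta\log\log\log n)+O(1)$$
is attainable if and only if $\beta>3/2$. For the t-test with unknown effect size, this confirms the order suggested in [8] and identifies its coefficient. It also resolves the lower-order terms, which [8] does not do for the location model.

The next result shows that the earlier methods lose a power of $n$, however they are tuned.

**Theorem 3 (separation).** *For each process below, the bound holds almost surely for almost every $(\mu,\sigma)$.*

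*(a) If $E$ is a universal inference e-process, with any predictive densities, then $E_n/G_n=O(n^{-1/2})$.*

*(b) If $E$ is a nonnegative $(\mathcal F_n)$-supermartingale under every null law, with $E_0\le1$, then $E_n/G_n\le n^{-\kappa/2+o(1)}$.*

Take $h_n\sim\log\log n$ with $\Sigma(h)<\infty$. Then $E^*$ exceeds the e-process of [1, Theorem 3.2] by a factor of at least $n^{1/2-o(1)}$. It exceeds every test supermartingale of the data filtration by a factor of at least $n^{\kappa/2-o(1)}$.

These theorems concern the e-value available at a stopping time, as needed for combining studies or for multiple testing. They do not improve the test that thresholds $G_n$, which is already valid in every filtration. The constant $c$ is not optimized, but the definition of $E^*$ has no unspecified constants. Section 6 treats the width bound of [1] separately.

**Sources of ideas.** Representing e-processes as infima of martingales comes from [9]. Mixtures that give iterated-logarithm boundaries go back to Robbins and Siegmund [10]. Almost-everywhere lower bounds of this kind follow Dawid [11] and Rissanen [12]. The role of the law of the iterated logarithm for the nuisance estimate was identified in [8].

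We use the Berry–Esseen theorem and the following result.

**Feller's test [13].** *Let $Z_n$ be the standardized partial sums of nondegenerate i.i.d. variables with finite third absolute moment. If $\phi_n>0$ is nondecreasing and $\sum_n\phi_ne^{-\phi_n^2/2}/n=\infty$, then almost surely $Z_n>\phi_n$ infinitely often.*

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $n$ or on the data.

## 2. The likelihood

Parametrize the normal laws by
$$Q_{u,s}=N\big(e^s\tanh u,\ e^{2s}/\cosh^2u\big),\qquad (u,s)\in\mathbb R^2 .$$
Then $\mu/\sigma=\sinh u$, $\mu^2+\sigma^2=e^{2s}$ and $\kappa=\tanh^4u$. The null is $u=0$.

Let $q_n(u,s)$ be the likelihood of $X_1,\dots,X_n$. Its maximizer $(U_n,T_n)$ is given by $\tanh U_n=R_n$ and $e^{2T_n}=V_n/n$. Put
$$\Theta_n=\cosh U_n=(1-R_n^2)^{-1/2},\qquad H_n=n^{-1/2}\Theta_n^n,\qquad D(x)=\tfrac12(e^{2x}-1)-x .$$
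We drop the index $n$ when it is fixed.

**Lemma 4.** *Define $K$ by $q_n(U+a,T-b)=q_n(U,T)e^{-nK(a,b)}$. Then $K$ depends on the data only through $R$, and*
$$\frac{q_n(U+a,T-b)}{q_n(0,T-t)}=\Theta^n\exp\{nD(t)-nK(a,b)\}.\tag{2}$$
*Put*
$$a'=a+\frac{Rb}{1+R^2},\qquad \ell=|a|+\Theta|b|,\qquad K_2=\frac{1+R^2}{2}a'^2+\frac{b^2}{1-R^4}.$$
*There is an absolute constant $C_0\ge1$ such that*
$$\ell^2/7\le K_2\le\ell^2,\qquad\text{and}\qquad |K-K_2|\le C_0\ell^3\ \text{ whenever }\ell\le4.\tag{3}$$

*Proof.* Let $(\hat\mu,\hat\sigma)$ be the maximum likelihood estimate. The log-likelihood at $(\mu,\sigma)$ falls short of its maximum by
$$n\{D(\log(\hat\sigma/\sigma))+(\hat\mu-\mu)^2/(2\sigma^2)\}.$$
With $\psi(a)=\cosh(U+a)/\cosh U=\cosh a+R\sinh a$, this gives
$$K(a,b)=D\big(b+\log\psi(a)\big)+\tfrac12\big(R\Theta(e^b-1)\psi(a)-\Theta^{-1}\sinh a\big)^2 .$$
Also $q_n(U,T)=\Theta^nq_n(0,T)$ and $q_n(0,T-t)=q_n(0,T)e^{-nD(t)}$. This proves (2).

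We have $e^{-|a|}\le\psi(a)\le e^{|a|}$. For $\ell\le4$, uniformly in $R$, the argument of $D$ is $b+Ra+O(\ell^2)$, and the expression being squared is $R\Theta b-a/\Theta+O(\ell^2)$. Since $D(x)=x^2+O(|x|^3)$ on bounded sets,
$$K=\tfrac{1+R^2}{2}a^2+Rab+\big(1+\tfrac12R^2\Theta^2\big)b^2+O(\ell^3).$$
This quadratic form is at most $\ell^2$, and completing the square shows that it equals $K_2$. Finally, $1/(1-R^4)\ge\Theta^2/2$ and
$$|a'|\le\ell\le|a'|+\tfrac32\Theta|b|.\tag{4}$$
Hence $\ell^2\le\frac{13}4(a'^2+\Theta^2b^2)\le7K_2$. ∎

To compare $G_n$ with $H_n$, write
$$G_n=H_n\sqrt{\frac{\gamma n}{n+\gamma}}\Big(1+\frac{\gamma(\Theta_n^2-1)}{n+\gamma}\Big)^{-n/2}.$$
For $x\ge0$ and $n\ge2$ we have $1+nx/2\le(1+x)^{n/2}\le e^{nx/2}$. Therefore
$$cH_ne^{-\gamma\Theta_n^2/2}\le G_n\le CH_n\Theta_n^{-2}.\tag{5}$$

We also record three facts under a fixed $Q_{u,s}$.

* **(F1)** $|U_n-u|+|T_n-s|$ is almost surely $O(\sqrt{\log\log n/n})$. It exceeds any fixed $\varepsilon>0$ with exponentially small probability.
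* **(F2)** $\mathbb E|R_n^4-\kappa|=O(n^{-1/2})$.
* **(F3)** $\log(G_n/H_n)=O(1)$, almost surely and in $L^1$.

The first two hold because $(U_n,T_n)$ is a smooth function of $(S_n/n,V_n/n)$ near its mean, and $|R_n|\le1$. The third follows from (5) and the identity $\mathbb E\Theta_n^2=1+(1+n\mu^2/\sigma^2)/(n-3)$ for $n\ge4$.

## 3. Proof of Theorem 1

Replace $h_n$ by $\min(h_n,1+\log n)$. This keeps $\Sigma(h)$ finite and only strengthens the conclusions. Now $h_n\le n$ and $h_n^3\le Cn$.

### The construction

By Cauchy condensation, $\zeta=\pi\sum_{k\ge0}\sqrt{h_{2^k}}\exp(-h_{2^k})$ is finite. Hence
$$\nu(x)=\frac1\zeta\sum_{k\ge0}\frac{2^{k/2}\exp(-h_{2^k})}{1+2^kx^2/h_{2^k}}$$
is a probability density. For $y\ge0$, the function $h\mapsto e^{-h}/(1+y/h)$ decreases on $[1,\infty)$. Keeping only the term with $2^k\le n<2^{k+1}$ therefore gives
$$\nu(x)\ge\frac{c\sqrt n\,e^{-h_n}}{1+nx^2/h_n}\qquad\text{for all }n\text{ and }x.\tag{6}$$
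Define
$$A_n(s)=\int\frac{q_n(u,s)}{q_n(0,s)}\frac{du}{\pi\cosh u},\qquad B_n(s)=\iint\frac{q_n(u,s+x)}{q_n(0,s)}\frac{du}{\pi\cosh u}\,\nu(x)\,dx,$$
$$E_n^*=\inf_{s\in\mathbb R}\frac{A_n(s)+B_n(s)}2 .\tag{7}$$
Here $A_n(s)$ bets on alternatives with the same second moment as the null $Q_{0,s}$, and $B_n(s)$ bets on nearby second moments.

Both are mixtures of likelihood ratios, so both are nonnegative mean-one $(\mathcal F_n)$-martingales under $Q_{0,s}$. For $n\ge2$ they are continuous in $s$ by dominated convergence, so $E_n^*$ is measurable. Under each null law, $E^*$ is dominated by a mean-one martingale. It is therefore an e-process.

By (2), $A_n(s)$ and $B_n(s)$ depend only on $(n,R_n,T_n-s)$. So $E_n^*$ depends only on $(n,R_n)$.

### The bound (1)

Fix $n\ge2$, the sample and $s$. Write
$$h=h_n,\qquad t=T-s,\qquad z=\frac{nt^2}{1-R^4}.$$
By (5), it suffices to prove
$$\max\{A_n(s),B_n(s)\}\ge cH_n\Theta^{-2}e^{-R^4h},\tag{8}$$
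with $c$ independent of $s$. Note that $1/\cosh(U+a)\ge e^{-4}/\Theta$ for $|a|\le4$.

**Case 1: $z\le h$.** Then $\Theta^2t^2\le2h/n$. In $A_n(s)$ we have $b=t$. Restrict the integral to $|a'|\le n^{-1/2}$. By (4), $\ell\le4\sqrt{h/n}\le4$ there, and so $n\ell^3\le C$. Thus $nK\le z+C$ by (3), and $nD(t)\ge nt^2-C$. Since $nt^2-z=-R^4z$, (2) gives
$$A_n(s)\ge cn^{-1/2}\Theta^{n-1}e^{-R^4z}\ge cH_n\Theta^{-2}e^{-R^4h}.$$

**Case 2: $z>h$.** In $B_n(s)$ substitute $x=t-b$, and restrict to $|a|\le n^{-1/2}$ and $|b|\le n^{-1/2}/\Theta$. This rectangle has area $4/(n\Theta)$. On it, $nK\le C$ and $1+nx^2/h\le3(1+nt^2/h)$. By (2) and (6),
$$B_n(s)\ge cH_n\Theta^{-2}e^{-h}\,\frac{e^{nD(t)}}{1+nt^2/h}.$$
We claim that
$$\frac{e^{nD(t)}}{1+nt^2/h}\ge c\,e^{\min(nt^2,\,h)}.\tag{9}$$
Since $z>h$ implies $\min(nt^2,h)\ge(1-R^4)h$, this claim gives (8).

To prove (9), put $m=|t|\sqrt{n/h}$, so that the denominator is $1+m^2$. If $m\le1$, then $nD(t)\ge nt^2-C$, and (9) follows.

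If $m>1$, put $d=nD(t/m)$. Since $|t/m|=\sqrt{h/n}\le1$, we have $d\ge h-C$. We also have $d\ge e^{-2}$, because $D(x)\ge e^{-2}x^2$ on $[-1,1]$. Convexity and $D(0)=0$ give
$$nD(t)\ge md\ge h-C+(m-1)e^{-2}.$$
As $\exp\{(m-1)e^{-2}\}/(1+m^2)$ is bounded away from zero, (9) follows. This proves (1).

Since $h_n\le1+\log n$, (F1) and (F2) give $(R_n^4-\kappa)h_n\to0$ almost surely and in $L^1$. This proves the bounds on the loss.

### The one-sided null

Write $G_n\exp(-R_n^4h_n)=F_n(R_n)$. The derivative of $\log F_n(R)$ with respect to $R^2$ is at least $n^2/(2(n+\gamma))-2h_n$, which is positive for all but finitely many $n$. For each remaining $n$, the function $F_n$ lies between two positive constants. Hence
$$F_n(R)\le CF_n(R')\qquad\text{for }0\le R\le R'<1,\ n\ge2 .$$

Let $\mu\le0$, and compute $R_n'$ from the centred data $X_i-\mu$. These data follow a null law and generate the same filtration. Centring does not decrease the sample mean and preserves the sample variance, so $R_n'\ge R_n$. Therefore $\mathbf 1\{S_n>0\}F_n(R_n)\le CF_n(R_n')$. By (1), the right side has expectation at most a fixed constant at every bounded stopping time. ∎

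## 4. Proof of Theorem 2

### 4.1 An upper bound for every e-process

Let $\delta=1/(32C_0)$. Call an open square $\mathcal S=I\times J$ in the $(u,s)$-plane *small* if its side length times $\sup_I\cosh$ is at most $\delta$. Every point is the centre of a small square. Fix one, and let constants depend on it.

If $(U,T)$ and $(U+a,T-b)$ both lie in $\mathcal S$, then $\ell\le2\delta$. So (3) gives $K\ge(a^2+b^2)/14$, and consequently
$$\int_{\mathcal S}q_n(u,s)\,du\,ds\le\frac Cn\,q_n(U_n,T_n)\qquad\text{if }(U_n,T_n)\in\mathcal S.\tag{10}$$

Let $\mathbf P$, with expectation $\mathbf E$, be the joint law under which $(u,s)$ is uniform on $\mathcal S$ and the data are then i.i.d. $Q_{u,s}$. Put
$$z_n=\frac{n(T_n-s)^2}{1-R_n^4}.$$

**Lemma 5.** *For every e-process $E$ there is a random variable $W$, with $\mathbf P(W>x)\le1/x$ for all $x>0$, such that*
$$E_n\le CWH_n\exp(-R_n^4z_n)\tag{11}$$
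*whenever $(U_n,T_n)\in\mathcal S$ and $n|T_n-s|^3\le1$.*

*Proof.* Put
$$\bar A_n=\frac1{|I|}\int_I\frac{q_n(v,s)}{q_n(0,s)}\,dv,\qquad W=\sup_n\frac{E_n}{\bar A_n}.$$
Given $s$, the law of the first $n$ observations under $\mathbf P$ has density $\bar A_n$ with respect to their law under $Q_{0,s}$. For fixed $s$, the first time $\tau$ at which $E_n>x\bar A_n$ is a stopping time of the data. Thus
$$\mathbf P(\tau\le m\mid s)=\mathbb E_{0,s}[\bar A_\tau;\tau\le m]\le x^{-1}\mathbb E_{0,s}E_{\tau\wedge m}\le1/x .$$
Letting $m\to\infty$ gives the tail bound.

Now put $b=t=T_n-s$, and let $v=U_n+a\in I$. By (4) and $|a'|\le2\delta$,
$$C_0\ell^3\le4C_0|a'|^3+C|t|^3\le a'^2/4+C/n .$$
Hence $nK\ge na'^2/4+z_n-C$, while $nD(t)\le nt^2+C$. Integrating (2) over $a$ gives $\bar A_n\le CH_n\exp(-R_n^4z_n)$. ∎

### 4.2 Part (a) and the last assertion

Under $Q_{u,s}$, the variable $X_1^2$ has mean $e^{2s}$ and variance $2e^{4s}(1-\kappa)$. The standardized partial sums of the $X_i^2$ are therefore
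$$Z_n=\frac{\sqrt n\,(e^{2(T_n-s)}-1)}{\sqrt{2(1-\tanh^4u)}}.\tag{12}$$
By (F1), almost surely the conditions of Lemma 5 hold for all large $n$, and $z_n=Z_n^2/2+o(1)$. By Fubini's theorem, $W<\infty$ almost surely for almost every $(u,s)\in\mathcal S$. Fix such a point with $u\ne0$.

For each positive integer $k$ we have $\Sigma(h+k)=\infty$. By Feller's test, $Z_n^2/2>h_n+k$ infinitely often. Along these times $h_n=O(\log\log n)$, so $(R_n^4-\kappa)h_n\to0$. By (11) and (F3), along these times,
$$\log(G_n/E_n)-\kappa h_n\ge\kappa k-O(1),$$
where the $O(1)$ term does not depend on $k$. Since $k$ is arbitrary and countably many small squares cover the plane, (a) follows.

The same argument gives (a) with $R_n^4h_n$ in place of $\kappa h_n$. This excludes $E_n=cG_n\exp(-R_n^4h_n)$, and proves the last assertion.

### 4.3 A second-moment estimate

Part (b) needs more work, because the times used above are random and rare.

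Choose a nondecreasing sequence $g_n\ge2$ with $g_n-h_n\to\infty$ and $\Sigma(g)=\infty$. To do so, split the positive integers into consecutive finite blocks, the $j$th contributing at least $e^j$ to $\Sigma(h)$, and put $g=h+j$ on that block. Define
$$\phi_n=\sqrt{2g_n},\qquad w_n=\frac{g_n}n,\qquad p_n=\frac{e^{-g_n}}{\sqrt{g_n}},\qquad\mathcal N=\{n:g_n\le\tfrac14\log n\}.$$

For $n\in\mathcal N$ we have $p_n\ge n^{-1/2}$. For $n\notin\mathcal N$ we have $w_np_n\le n^{-9/8}$, so $\sum_{\mathcal N}w_np_n=\infty$. Each term is at most 1. Hence there are finite sets $\Lambda\subset\mathcal N$, with arbitrarily large minimum, such that
$$1\le\sum_{n\in\Lambda}w_np_n\le2.\tag{13}$$

**Lemma 6.** *Let $\Omega_n=\{\phi_n\le Z_n\le\phi_n+1/\phi_n\}$ and $N=\sum_{n\in\Lambda}w_n\mathbf 1_{\Omega_n}$. Then $\mathbf EN^2\le C$, uniformly over such sets $\Lambda$.*

*Proof.* Condition on $(u,s)$. The Berry–Esseen constants are uniform over $\mathcal S$. Write $\bar\Phi$ for the standard normal tail. For $m\in\Lambda$,
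$$P(\Omega_m)\le\bar\Phi(\phi_m)+Cm^{-1/2}\le Cp_m,$$
and $w_m\le1$. By (13), it suffices to bound $\sum_{n\in\Lambda,\,n>m}w_nP(\Omega_n\mid\Omega_m)$ uniformly in $m$.

For $n>m$ put $\rho=\sqrt{m/n}$. Then $Z_n=\rho Z_m+\sqrt{1-\rho^2}\,Z'$, where $Z'$ is a standardized sum of $n-m$ terms, independent of $Z_m$. On $\Omega_m$ we have $Z_m\le\phi_n+1/\phi_n$. So on $\Omega_m\cap\Omega_n$,
$$Z'\ge x_n:=\phi_n\sqrt{\frac{1-\rho}{1+\rho}}-\frac{\rho}{\phi_n\sqrt{1-\rho^2}}.$$
Thus $P(\Omega_n\mid\Omega_m)\le\bar\Phi(x_n)+C(n-m)^{-1/2}$. The error terms contribute at most $C\sum_{n>m}(\log n)/(n\sqrt{n-m})\le C$.

For $y,y'\ge0$ we have $((y-y')^+)^2\ge y^2-2yy'$. It follows that
$$\bar\Phi(x_n)\le e^{-(x_n^+)^2/2}\le2e^{-g_n(1-\rho)/2}.$$
We bound $\sum w_n\bar\Phi(x_n)$ over three ranges.

* **$m<n\le4m$.** Put $y_n=\sum_{j=m+1}^nw_j$, so $y_n\le4g_n(n-m)/n$. Since $1-\rho\ge(n-m)/(2n)$, this range contributes at most
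$$2\sum_n w_ne^{-y_n/16}\le2\int_0^\infty e^{-y/16}\,dy .$$
* **$n>4m$ and $\rho g_n\ge1$.** Each term is at most $2g_ne^{-g_n/4}/n\le C/(ng_n)\le C\sqrt m\,n^{-3/2}$. The sum is bounded.
* **$n>4m$ and $\rho g_n<1$.** Here $x_n\ge\phi_n(1-\rho)-1/\phi_n\ge\phi_n-3/\phi_n\ge\phi_n/4$. The bound $\bar\Phi(x)\le e^{-x^2/2}/x$ gives $\bar\Phi(x_n)\le Cp_n$, and (13) bounds the sum. ∎

### 4.4 Part (b)

The idea is that $\Omega_n$ has conditional probability at least $cp_n$ given the data. Since $E_n$ is a function of the data, it cannot be small only when $\Omega_n$ occurs.

Let $\mathcal S'$ be the open square concentric with $\mathcal S$ and of half its side length. Let $\mathcal T_n=\{(U_n,T_n)\in\mathcal S'\}$. Put $a=u-U_n$ and $b=T_n-s$, and define
$$\Omega_n'=\mathcal T_n\cap\Big\{|a'|\le n^{-1/2},\quad \phi_n+\frac1{3\phi_n}\le b\sqrt{\frac{2n}{1-R_n^4}}\le\phi_n+\frac2{3\phi_n}\Big\}.$$
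For $n\in\mathcal N$, this region of the $(a,b)$-plane has $|a|+|b|\le C\sqrt{\log n/n}$ and $g_n\le z_n\le g_n+1$. The following three statements hold for all large $n\in\mathcal N$.

1. **$\Omega_n'\subset\Omega_n$.** On $\Omega_n'$, (12) gives $Z_n=b\sqrt{2n/(1-R_n^4)}+O(n^{-1/2}\log n)$. The error is $o(1/\phi_n)$.

2. **$\mathbf P(\Omega_n'\mid\mathcal F_n)\ge cp_n\mathbf 1_{\mathcal T_n}$.** On $\mathcal T_n$, the region corresponds to parameters inside $\mathcal S$ and has area at least $c/(n\phi_n)$. By (10) and (3), the posterior density on it is at least $cne^{-nK}\ge cne^{-g_n}$.

3. **On $\Omega_n'$, the variable $Y_n=\log(E_n/H_n)+R_n^4g_n$ satisfies $Y_n^+\le C+\log^+W$.** This follows from (11) and $z_n\ge g_n$.

The variable $Y_n$ is $\mathcal F_n$-measurable, and $\mathbf E(\log^+W)^2\le2$. Statements 1–3, the Cauchy–Schwarz inequality and Lemma 6 give
$$c\sum_{n\in\Lambda}w_np_n\,\mathbf E[Y_n^+\mathbf 1_{\mathcal T_n}]\le\sum_{n\in\Lambda}w_n\,\mathbf E[Y_n^+\mathbf 1_{\Omega_n'}]\le\mathbf E\big[N(C+\log^+W)\big]\le C .$$
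By (13), $\mathbf E[Y_n^+\mathbf 1_{\mathcal T_n}]\le C$ for infinitely many $n\in\mathcal N$. Fatou's lemma then shows that, for almost every $(u,s)\in\mathcal S'$,
$$\liminf_{n\in\mathcal N}\mathbb E_{u,s}[Y_n^+\mathbf 1_{\mathcal T_n}]<\infty.\tag{14}$$

Fix such a point with $u\neq0$, and put $L_n=q_n(u,s)/q_n(0,s)$. Since $H_n\ge n^{-1/2}$, for $n\in\mathcal N$ we have
$$Y_n^+\le\log^+(E_n/L_n)+|\log L_n|+\log n .$$
Also $\mathbb E_{u,s}[E_n/L_n]=\mathbb E_{0,s}E_n\le1$. Hence $\mathbb E_{u,s}(Y_n^+)^2=O(n^2)$. By (F1), $\mathcal T_n^c$ has exponentially small probability, so the indicator in (14) can be removed.

Finally, (F2) and (F3) give, for $n\in\mathcal N$,
$$\mathbb E_{u,s}\log(G_n/E_n)-\kappa h_n\ge\kappa(g_n-h_n)-\mathbb E_{u,s}Y_n^+-O(1).$$
The right side has limit superior $+\infty$. Countably many squares $\mathcal S'$ cover the plane, so (b) follows. ∎

**Remark.** "Almost every" cannot be replaced by "every". For a fixed $(u,s)$, the e-process $q_n(u,s)/q_n(0,T_n)$ equals $n^{1/2-o(1)}G_n$ almost surely under $Q_{u,s}$, by (2), (3), (F1) and (F3).

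## 5. Proof of Theorem 3

Fix a small square $\mathcal S$, and let $m_n$ be the average of $q_n$ over it. This is the density of the data under $\mathbf P$. By (10) and (F3), $\mathbf P$-almost surely,
$$m_n=O\big(n^{-1/2}G_n\,q_n(0,T_n)\big).\tag{15}$$
It suffices to prove both bounds $\mathbf P$-almost surely.

**(a)** Here $E_n=\bar q_n/q_n(0,T_n)$, where $\bar q_n$ is a product of predictive densities. The ratio $\bar q_n/m_n$ is a nonnegative $\mathbf P$-martingale, so it is almost surely bounded. Now apply (15).

**(b)** For each fixed $v>0$, the supermartingale inequality holds for Lebesgue-almost every history when the next observation is $N(0,v)$. For almost every history it therefore holds for all rational $v$, and then for all $v$ by Fatou's lemma.

Put $v_n=V_n/n$. Let $\tilde p_n$ be the joint density under which $X_1\sim N(0,1)$ and $X_n\mid\mathcal F_{n-1}\sim N(0,v_{n-1})$. By the previous paragraph, $E$ is a supermartingale under this law. Thus $E_n\tilde p_n/m_n$ is a nonnegative $\mathbf P$-supermartingale, and is almost surely bounded. By (15),
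$$E_n/G_n=O\big(n^{-1/2}q_n(0,T_n)/\tilde p_n\big).$$

The last ratio is a plug-in regret of the kind studied in [14] and [7]. Put $\xi_n=X_n^2/v_{n-1}-1$. Since $q_n(0,T_n)=(2\pi e v_n)^{-n/2}$ and $v_n/v_{n-1}=1+\xi_n/n$, the increment of $\log\{q_n(0,T_n)/\tilde p_n\}$ at time $n\ge2$ is
$$\tfrac12\{\xi_n-n\log(1+\xi_n/n)\}=(1+o(1))\frac{\xi_n^2}{4n}.$$
The strong law gives $n^{-1}\sum_{j=2}^n\xi_j^2\to2(1-\kappa)$. Summation by parts yields $q_n(0,T_n)/\tilde p_n=n^{(1-\kappa)/2+o(1)}$, which proves (b). ∎

## 6. The minimax width

Let $\mathrm{uq}_\varepsilon(Y)=\inf\{w:P(Y>w)\le\varepsilon\}$ be the upper $\varepsilon$-quantile of $Y$. Following [1], define
$$M^-_{\alpha,n}=\inf_L\sup_{\mu,\sigma}\frac{\mathrm{uq}_{2\alpha}(\mu-L)}\sigma,\qquad M_{\alpha,n}=\inf_{[L,L']}\sup_{\mu,\sigma}\frac{\mathrm{uq}_\alpha(L'-L)}\sigma .$$
The infima run over $(1-\alpha)$ lower confidence bounds and confidence intervals based on $n$ observations.

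Theorem 6.1 and Corollary 6.2 of [1] bound both quantities below by $\{(6\alpha-9\alpha^2)^{-2/n}-1\}^{1/2}$. This has order $\alpha^{-1/n}$, which [1] describes as the minimax rate. A short application of classical invariance theory shows that the true rate is larger.

**Proposition 7.** *Let $n\ge2$ and $\alpha<1/3$. Let $Z\sim N(0,1)$ and $\chi\sim\chi_{n-1}$ be independent, and let $t_\alpha$ be the upper $\alpha$-quantile of Student's law with $n-1$ degrees of freedom. Then*
$$M^-_{\alpha,n}=m^*:=\mathrm{uq}_{2\alpha}\Big(\frac{Z+t_\alpha\chi/\sqrt{n-1}}{\sqrt n}\Big).$$
*For fixed $n$ and $\alpha\to0$, both $M^-_{\alpha,n}$ and $M_{\alpha,n}$ have exact order $\alpha^{-1/(n-1)}\sqrt{\log(1/\alpha)}$.*

*Proof.* Student's lower bound $L_t$ attains $m^*$, and $m^*>0$ because $1-\alpha>2\alpha$.

Suppose a lower bound $L$ has worst-case value less than some $w>0$. The test that rejects when $L>0$ has level $\alpha$ for $\mu=0$. Its power is at least $1-2\alpha$ whenever $\mu=w\sigma$.

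By the Hunt–Stein theorem for the scale group, the one-sided t-test maximizes the minimum power over $\{\mu=w\sigma\}$ among level-$\alpha$ tests of $\mu=0$ [15, Chapters 6 and 8]. Hence $P(\mu-L_t\ge w\sigma)\le2\alpha$, so $w\ge m^*$. This proves $M^-_{\alpha,n}=m^*$.

As in [1], the inequality $P(\mu-L>w)\le P(L'-L>w)+\alpha$ gives $M^-_{\alpha,n}\le M_{\alpha,n}$. Use $P(Z>0)=1/2$ for a lower bound and Student's interval for an upper bound. For $\alpha<1/4$ this gives
$$\frac{t_\alpha\,\mathrm{uq}_{4\alpha}(\chi)}{\sqrt{n(n-1)}}\le M^-_{\alpha,n}\le M_{\alpha,n}\le\frac{2t_{\alpha/2}\,\mathrm{uq}_\alpha(\chi)}{\sqrt{n(n-1)}}.$$
Finally, $t_\alpha\asymp\alpha^{-1/(n-1)}$ and $\mathrm{uq}_\alpha(\chi)\sim\sqrt{2\log(1/\alpha)}$. ∎

The width of order $\alpha^{-1/n}$ obtained in [1] holds for a fixed sample, with a constant that depends on that sample. Under the minimax criterion of [1], Student's interval is rate-optimal.
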